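\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ini}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A local determinant estimate and its application to heights in abelian extensions}
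\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we bound from below the Weil height on the maximal abelian
extension of a field $K\subset\Qbar$ whose local degrees at one prime are
bounded. Amoroso, David and Zannier asked whether $K^{\ab}$ has the Bogomolov
property. We prove the expected inequality up to a factor which is smaller
than any power of the relative degree: if $\alpha\in (K^{\ab})^\times$ is not a
root of unity and $n=\max\{16,[K(\alpha):K]\}$, then
$h(\alpha)\ge c\,n^{-20\log\log\log n/\log\log n}$.
The constant $c$ depends only on the prime and on the bound for the local
degrees. Whether the factor involving $n$ can be removed remains open.

The proof rests on a $p$-adic estimate for interpolation determinants, obtained
from Witt vectors, in which no Frobenius element is chosen and any ramification
is allowed. We apply the result to the field generated by all singular moduli
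and to asymptotically positive towers, and we show that it fails for metabelian
extensions.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $h$ be the absolute logarithmic Weil height, and let $L$ be a subfield of
$\Qbar$, usually of infinite degree over $\Q$. One says that $L$ has the
\emph{Bogomolov property}, or property (B), if $h$ is bounded from below by a
positive constant on the elements of $L^\times$ which are not roots of unity.
A basic question is which conditions on the Galois group and on the completions
of $L$ force this property.

Two kinds of sufficient conditions are classical. Amoroso--Dvornicich
\cite{AmDv00} prove (B) for $\Q^{\ab}$, and Amoroso--Zannier
\cite{AmZa00,AmZa10} prove it for $F^{\ab}$ when $F$ is a number field, with a
constant depending only on $[F:\Q]$. On the local side, Bombieri--Zannier
\cite{BoZa01} prove (B) for fields of bounded local degree at a prime $p$, such
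as the field $\Q^{\mathrm{t}p}$ of all totally $p$-adic numbers. Here we say
that $K\subset\Qbar$ has \emph{local degree at most $d$ at $p$} if
$[F_v:\Q_p]\le d$ for every number field $F\subset K$ and every place $v\mid p$
of $F$. Amoroso--David--Zannier \cite[Theorem 1.5]{ADZ14} combine the two
conditions: a Galois extension of a number field has (B) as soon as the fixed
field of the \emph{center} of its Galois group has bounded local degree at some
prime. They also pose the following problem \cite[\S1]{ADZ14}.

\begin{quote}
\emph{Let $K\subset\Qbar$ have bounded local degree at some prime.
Does $K^{\ab}$ have property {\rm (B)}?}
\end{quote}

The difficulty is that $K$ may have infinitely many places above $p$, and that
the Frobenius element of $K(\alpha)/K$ varies with the place. If
$n=[K(\alpha):K]$, a given congruence $\sigma(\alpha)\equiv\alpha^q$ may hold
at only a proportion $1/n$ of these places. The method of \cite{BoZa01} applies
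to $K(\alpha)$, but its bound decays exponentially with the local degree, which
can be as large as $n$. The bound of \cite{AmZa10} depends on the degree of a
number field over which $\alpha$ is abelian, and the bound of Amoroso--Masser
\cite{AmMa16} for Galois extensions of $\Q$ depends on the absolute degree.
Neither of these degrees is controlled by $n$.

\medskip

Our main result answers the problem affirmatively up to a factor $n^{o(1)}$.
For $n\ge16$, we put
\[
 \varepsilon(n):=20\,\frac{\log\log\log n}{\log\log n}.
\]
The function $n\mapsto n^{\varepsilon(n)}$ is increasing on this range.

\begin{theorem}\label{thm:main}
Let $p$ be a prime and $d\ge1$ an integer. There exists $c=c(p,d)>0$ with the
following property. Let $K\subset\Qbar$ be a field of local degree at most $d$
at $p$, and let $\alpha\in(K^{\ab})^\times$ be of infinite order. Put
$n=\max\{16,[K(\alpha):K]\}$. Then,
\[
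 h(\alpha)\ge c\,n^{-\varepsilon(n)}.
\]
In particular, for every $\varepsilon>0$ there exists $c(p,d,\varepsilon)>0$
such that
\[
 h(\alpha)\ge c(p,d,\varepsilon)\,[K(\alpha):K]^{-\varepsilon}.
\]
\end{theorem}

We do not prove that $K^{\ab}$ has (B). What the theorem shows is that any
counterexample must consist of numbers whose relative degree grows faster than
every power of $1/h(\alpha)$. No assumption is made on the ramification of
$K(\alpha)/K$. It is also enough that the local degree be bounded at a positive
proportion of the places above $p$; see Theorem \ref{thm:uniform}.

The local input is the following estimate. For $z=(z_1,\dots,z_r)$ and
$e\in\Z$, we write $z^e=(z_1^e,\dots,z_r^e)$. We normalize the absolute value
of $\Qbar_p$ by $|p|=p^{-1}$.

\begin{theorem}\label{thm:local}
Let $r,k,T,D\ge1$ be integers, and let $Z\subset(\Qbar_p^\times)^r$ be a finite
set stable under $\Gal(\Qbar_p/\Q_p)$. Let $y_1,\dots,y_m$ be points, each of
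the form $z^{p^j}$ with $z\in Z$ and $j\ge k$. Let
$f_1,\dots,f_m\in\Z_p[x_1,\dots,x_r]$ have degree at most $D$. Then,
\[
 \bigl|\det\bigl(f_a(y_b)\bigr)_{a,b}\bigr|
 \le p^{-kT(m-T^r\#Z)}\prod_{b=1}^m\prod_{i=1}^r\max\{1,|y_{b,i}|\}^D .
\]
\end{theorem}

The only information about the Galois action which enters here is the
cardinality of $Z$. Hence one and the same global determinant is small at all
the relevant places above $p$, whatever their decomposition groups are. To find
a non-zero determinant, we build from the conjugates of $\alpha$ a point of
$\Gm^r$ whose orbit is in general position, with $r$ tending slowly to
infinity, and we apply the theorem of Amoroso--Viada \cite{AmVi09} on small
points of hypersurfaces.

Several ideas in the proof come from earlier work. Frobenius congruences were
introduced into Lehmer's problem by Dobrowolski \cite{Dob79}, and the
determinant form of his argument is due to Cantor--Straus \cite{CaSt82}. Using
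many conjugates as coordinates of a point of a torus is the strategy of
Amoroso--David \cite{AmDa99} and Amoroso--Masser \cite{AmMa16} over $\Q$; the
latter paper is the closest precedent for the shape of Theorem \ref{thm:main}.
Those results rely on congruences at many primes, whereas only one prime is
available here. Strengthening a congruence by taking $p$-power powers appears in
\cite[Lemma 2.1]{ADZ14}, and the use of a central Galois element to dispose of
roots of unity is familiar from \cite{AmZa10,ADZ14,Hab13}.

\medskip

Here is a typical application. Let $\Q^{(g)}$ be the compositum of all number
fields of degree at most $g$, and let $L_g$ be the compositum of their maximal
abelian extensions. The field $L_2$ contains all singular moduli. Galateau
\cite{Gal16} proves (B) for fields generated by singular moduli which have
supersingular reduction above one fixed prime. Without such a restriction, we
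obtain the following.

\begin{corollary}\label{cor:classfields}
For every $g\ge1$, there exists $c_g>0$ such that every $\alpha\in L_g^\times$
of infinite order satisfies
\[
 h(\alpha)\ge c_g\,n^{-\varepsilon(n)},\qquad
 n=\max\{16,[\Q^{(g)}(\alpha):\Q^{(g)}]\}.
\]
\end{corollary}

In contrast with \cite{AmMa16}, the word ``abelian'' cannot be replaced by
``Galois'' in Theorem \ref{thm:main}. Over $\Q^{\mathrm{t}p}$ there are
generators of metabelian Galois extensions of arbitrarily large degree $n$
whose height is positive and at most $2(\log n)/n$ (Example \ref{ex:metabelian}).

\medskip

The plan of the paper is the following. Section 2 proves the local estimate.
Section 3 constructs orbits in general position and treats interpolation.
Section 4 combines these results to bound the height. The applications and the
metabelian example are in Section 5.

\section{Local determinant estimates}

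Let $p$ be a prime, let $\cO$ be the ring of integers of $\Qbar_p$, and put
$S=\Z_p[x_1,\dots,x_r]$. For an ideal $\fa$ of $S$, we denote by $\ell(\fa)$ the
length of the $\Z_p$-module $S/\fa$. In this section we prove Theorem
\ref{thm:local}.

\subsection{The case of integral points}

\begin{proposition}\label{prop:ideal}
Let $Z\subset\cO^r$ be a finite set stable under $\Gal(\Qbar_p/\Q_p)$, and let
$k,T\ge1$ be integers. Then there exists an ideal $\mathfrak c$ of $S$ with the
following properties.
\begin{itemize}
\item[{\rm (1)}] $\ell(\mathfrak c)\le kT^{r+1}\#Z$.
\item[{\rm (2)}] $f(z^{p^j})\in p^{kT}\cO$ for all $f\in\mathfrak c$, $z\in Z$
and $j\ge k$.
\end{itemize}
\end{proposition}

The point is that the bound in (1) does not depend on how many exponents $j$
are used. We need two lemmas, the first of which is the case $T=1$.

\begin{lemma}\label{lem:witt}
Let $Z$ and $k$ be as above. There exists an ideal $\fa$ of $S$ such that
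$\ell(\fa)\le k\#Z$ and $f(z^{p^j})\in p^k\cO$ for all $f\in\fa$, $z\in Z$ and
$j\ge k$.
\end{lemma}

\begin{proof}
Let $R$ be the image of $S$ in the ring of functions $Z\to\cO$. It is a finite
torsion-free $\Z_p$-algebra. It consists of Galois-equivariant functions, and
the equivariant functions $Z\to\Qbar_p$ form a $\Q_p$-vector space of dimension
$\#Z$. Hence $R/pR$ has at most $p^{\#Z}$ elements, and the ring $W_k(R/pR)$ of
Witt vectors of length $k$ has at most $p^{k\#Z}$ elements. This ring is killed
by $p^k$, so it is a $\Z_p$-algebra. Let $\fa$ be the kernel of
\[
 S\longrightarrow W_k(R/pR),\qquad x_i\longmapsto[x_i],
\]
where $[\,\cdot\,]$ is the Teichm\"uller representative. Then
$\ell(\fa)\le k\#Z$.

If $a\equiv a'$ modulo $p\cO$, then $a^{p^s}\equiv a'^{\,p^s}$ modulo
$p^{s+1}\cO$. Thus the last ghost component induces the standard ring
homomorphism
\[
 W_k(\cO/p\cO)\longrightarrow\cO/p^k\cO,\qquad
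 (a_0,\dots,a_{k-1})\longmapsto\sum_{s=0}^{k-1}p^s\,\tilde a_s^{\,p^{k-1-s}},
\]
where $\tilde a_s\in\cO$ is any lift of $a_s$. Now take $z\in Z$ and $j\ge k$.
Evaluation at $z$, followed by the $(j-k+1)$-th iterate of the Frobenius
endomorphism of $\cO/p\cO$, is a ring homomorphism $R/pR\to\cO/p\cO$. The
resulting composite
\[
 S\longrightarrow W_k(R/pR)\longrightarrow W_k(\cO/p\cO)
 \longrightarrow\cO/p^k\cO
\]
sends $x_i$ to $z_i^{p^j}$. It factors through $(\Z/p^k\Z)[x_1,\dots,x_r]$, so
it is evaluation at $z^{p^j}$ modulo $p^k$. Since it kills $\fa$, the lemma
follows.
\end{proof}

\begin{lemma}\label{lem:power}
Let $\fa$ be an ideal of $S$ with $\ell(\fa)<\infty$. Then
$\ell(\fa^T)\le T^{r+1}\ell(\fa)$ for every $T\ge1$.
\end{lemma}

\begin{proof}
We pass to initial terms. Put $\N=\Z_{\ge0}$, and order the monomials first by
degree and then lexicographically. If $f\ne0$ has leading term $cx^u$, we set
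$\ini(f)=(v_p(c),u)\in\N^{r+1}$. Then $\ini(fg)=\ini(f)+\ini(g)$. For an ideal
$\mathfrak b$ of $S$, the set
$E(\mathfrak b)=\{\ini(f)\mid 0\ne f\in\mathfrak b\}$ is therefore stable under
addition of $\N^{r+1}$.

Filter $S/\mathfrak b$ by the images of the spans of the monomials $\le x^u$.
The graded piece indexed by $u$ is the quotient of $\Z_p$ by the ideal of
leading coefficients of the elements of $\mathfrak b$ with leading monomial
$x^u$. Summing the lengths, we obtain
\[
 \ell(\mathfrak b)=\#\bigl(\N^{r+1}\smallsetminus E(\mathfrak b)\bigr).
\]
For $e\in\N^{r+1}$, let $\lfloor e/T\rfloor$ be the coordinatewise integer
part. If $\lfloor e/T\rfloor=\ini(f)$ with $f\in\fa$, then
$e\in\ini(f^T)+\N^{r+1}\subset E(\fa^T)$. Hence $e\mapsto\lfloor e/T\rfloor$
maps the complement of $E(\fa^T)$ to the complement of $E(\fa)$. Its fibers
have at most $T^{r+1}$ elements.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ideal}]
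Take $\fa$ as in Lemma \ref{lem:witt} and put $\mathfrak c=\fa^T$. Property (2)
is clear, and (1) follows from Lemma \ref{lem:power}.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:local}]
For $I\subset\{1,\dots,r\}$, let $Z_I$ be the set of $z\in Z$ such that
$|z_i|>1$ exactly for $i\in I$, and let $\iota_I$ be the automorphism of
$\Gm^r$ which inverts the coordinates indexed by $I$. Then $\iota_I(Z_I)$ is a
Galois-stable subset of $\cO^r$. Let $\mathfrak c_I$ be the ideal attached to
it by Proposition \ref{prop:ideal}, with $\mathfrak c_I=S$ if $Z_I$ is empty.
For $f\in S$ of degree at most $D$, put
\[
 f^I(x)=f(\iota_I(x))\prod_{i\in I}x_i^D\in S .
\]
Write $y_b=z^{p^j}$ with $j\ge k$ and $z\in Z_{I(b)}$. Then
$\iota_{I(b)}(y_b)=\iota_{I(b)}(z)^{p^j}$. Consider the matrix $A$ with entries
\[
 A_{ba}=f_a^{I(b)}\bigl(\iota_{I(b)}(y_b)\bigr)
 =f_a(y_b)\prod_{i\in I(b)}y_{b,i}^{-D}.
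\]
We have to show that $|\det A|\le p^{-kTm+kT^{r+1}\#Z}$.

Let $\Lambda\subset\Z_p^m$ be the submodule of all $(c_1,\dots,c_m)$ such that
$\sum_ac_af_a^I\in\mathfrak c_I$ for every $I$. Since $\Z_p^m/\Lambda$ embeds
into $\prod_IS/\mathfrak c_I$ and the sets $Z_I$ partition $Z$, the index of
$\Lambda$ is at most $p^{kT^{r+1}\#Z}$. Let $U$ be a matrix whose columns form
a basis of $\Lambda$. By Proposition \ref{prop:ideal} (2), all entries of $AU$
lie in $p^{kT}\cO$. Therefore
\[
 |\det A|=|\det(AU)|\cdot[\Z_p^m:\Lambda]\le p^{-kTm+kT^{r+1}\#Z}.\qedhere
\]
\end{proof}

\section{Galois orbits in general position}

Throughout the rest of the paper, we fix a prime $p$, an integer $d\ge1$ and a
real number $0<\rho\le1$. For a place $w$ of a number field $M$, we denote by
$|\cdot|_w$ the absolute value extending the usual one on $\Q$, and we put
$n_w=[M_w:\Q_w]/[M:\Q]$. We call $\sum_{w\in W}n_w$ the \emph{weight} of a set
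$W$ of places. The weight does not change when $W$ is replaced by the set of
places above it in a finite extension. We shall work with number fields $F$
subject to the following condition.

\begin{itemize}
\item[{\bf (C):}] The places $v\mid p$ of $F$ with $[F_v:\Q_p]\le d$ have
weight at least $\rho$.
\end{itemize}

These places, and the places above them in any finite extension of $F$, will be
called \emph{good}. The purpose of this section is to prepare the points and
the polynomials to which Theorem \ref{thm:local} will be applied.

\subsection{Removing roots of unity}

\begin{proposition}\label{prop:torsionfree}
There exists $C=C(p,d)$ with the following property. Let $F$ satisfy {\rm (C)},
let $M/F$ be a finite abelian extension, and let $\alpha\in M^\times$ be of
infinite order. Then there exists $\beta\in M^\times$ such that
$0<h(\beta)\le Ch(\alpha)$ and the conjugates of $\beta$ over $F$ generate a
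torsion-free group.
\end{proposition}

\begin{proof}
Let $\mu_\infty$ be the group of all roots of unity. There is an automorphism
$\gamma$ of $\Q_p(\mu_\infty)/\Q_p$ which raises the roots of unity of
$p$-power order to the power $1+p$, and those of order prime to $p$ to the
power $p$. Let $v$ be a good place of $F$. The field $F_v\cap\Q_p(\mu_\infty)$
is abelian of degree at most $d$ over $\Q_p$, so it is fixed by $\gamma^{d!}$.
Hence $\gamma^{d!}$ extends to an element of $\Gal(\Qbar_p/F_v)$. Let
$\tau\in G=\Gal(M/F)$ be its restriction to $M$, for some embedding of $M$
above $v$. Put
\[
 a_1=(1+p)^{d!},\qquad a_2=p^{d!},\qquad
 \eta=(\tau-a_1)(\tau-a_2)\in\Z[G].
\]
By construction, $\eta$ kills the roots of unity of $M$. For $x\in M^\times$
and $a\ge2$, the equality $h(\tau x)=h(x)$ gives
$(a-1)h(x)\le h(x^{\tau-a})\le(a+1)h(x)$. Thus
\[
 h(x)\le h(x^\eta)\le Ch(x),\qquad C=(a_1+1)(a_2+1).
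\]
If $x^\eta$ is a root of unity, then so is $x$, and hence $x^\eta=1$. This
shows that $(M^\times)^\eta$ is torsion-free. It is stable under $G$ because
$\tau$ is central. We may therefore take $\beta=\alpha^\eta$.
\end{proof}

\subsection{Construction of the orbit}

By a \emph{proper coset} we mean a translate of a subtorus of $\Gm^r$ other
than $\Gm^r$. A point is a proper coset.

\begin{proposition}\label{prop:generic}
Let $F(\alpha)/F$ be an abelian extension of number fields of degree $n\ge2$,
with Galois group $G$. Assume that the conjugates of $\alpha$ over $F$ generate
a torsion-free group $\Gamma$. Let $r\ge1$ be an integer, and put
\[
 \lambda=\log_2n,\qquad b=(33r^4\lambda)^{2r}.
\]
Then there exists $P=(\beta_1,\dots,\beta_r)\in\Gamma^r$ with the following
properties.
\begin{itemize}
\item[{\rm (1)}] $h(\beta_i)\le2r\lambda\,n^{1/r}h(\alpha)$ for every $i$.
\item[{\rm (2)}] For every integer $e\ge1$ and every proper coset, there are at
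most $b$ elements $\sigma\in G$ such that $\sigma(P)^e$ lies in this coset.
\end{itemize}
\end{proposition}

We first set up some notation. We write $V=\Gamma\otimes\Q$ additively. As
$\Gamma$ is torsion-free, it embeds into $V$, and $G$ acts faithfully on $V$.
Since $V\otimes\C$ is generated by $\alpha$ as a $\C[G]$-module, there are a
set $\Sigma$ of characters of $G$ and a basis $(e_\chi)_{\chi\in\Sigma}$ of
$V\otimes\C$ such that
\[
 \sigma e_\chi=\chi(\sigma)e_\chi,\qquad \alpha=\sum_{\chi\in\Sigma}e_\chi .
\]
We choose disjoint, possibly empty, subsets $B_1,\dots,B_{2r}$ of $\Sigma$
successively: $B_i$ is a minimal subset of
$\Sigma_i=\Sigma\smallsetminus(B_1\cup\dots\cup B_{i-1})$ which has the same
common kernel as $\Sigma_i$. By minimality, intersecting the kernels of the
elements of $B_i$ one at a time gives a strictly decreasing chain of subgroups
of $G$. Hence $\#B_i\le\lambda$, and $B=B_1\cup\dots\cup B_{2r}$ has at most
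$2r\lambda$ elements. We call $\sigma\in G$ \emph{exceptional} if
$\chi(\sigma)\ne1$ for fewer than $2r$ characters $\chi\in B$.

\begin{lemma}\label{lem:exceptional}
There are at most $b$ exceptional elements.
\end{lemma}

\begin{proof}
Let $\sigma$ be exceptional. For some $i$, it lies in the common kernel of
$B_i$, hence in that of $\Sigma_i\supset\Sigma\smallsetminus B$. Thus fewer
than $2r$ eigenvalues of $\sigma$ on $V$ differ from $1$. The characteristic
polynomial of $\sigma$ has rational coefficients, so each of these eigenvalues
is a root of unity of degree less than $2r$ over $\Q$. By the inequality
$\varphi(s)\ge\sqrt{s/2}$ for Euler's function, such a root of unity has order
at most $8r^2$, and there are at most $16r^3$ of them.

The common kernel of $B_1$ is trivial because $V$ is faithful. Therefore
$\sigma$ is determined by the pairs $(\chi,\chi(\sigma))$ with $\chi\in B$ and
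$\chi(\sigma)\ne1$. There are fewer than $2r$ such pairs, each taken from a set
of at most $32r^4\lambda$ elements. This leaves at most
$(1+32r^4\lambda)^{2r}\le b$ possibilities.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
By linear independence of characters, there exists $\Omega\subset G$ with
$\#\Omega=\#B$ such that the matrix $(\chi(g))_{\chi\in B,\,g\in\Omega}$ is
invertible. For $c\in\Q^\Omega$, put $\beta(c)=\sum_{g\in\Omega}c_g\,g\alpha$.
The coefficient of $e_\chi$ in $(\sigma-1)\beta(c)$ is
$(\chi(\sigma)-1)\sum_gc_g\chi(g)$. Consequently, the linear map
$c\mapsto(\sigma-1)\beta(c)$ has rank at least $2r$ whenever $\sigma$ is not
exceptional.

Put $q=\lceil n^{1/r}\rceil\ge2$ and $\mathcal B=\{0,1,\dots,q-1\}^\Omega$. We
choose $\beta_1,\dots,\beta_r\in\beta(\mathcal B)$ one after another so that
\begin{equation}\label{eq:independent}
 (\sigma-1)\beta_1,\dots,(\sigma-1)\beta_r
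 \text{ are linearly independent for every non-exceptional }\sigma .
\end{equation}
Suppose that $\beta_1,\dots,\beta_{i-1}$ have been chosen, where $i\le r$. For
a non-exceptional $\sigma$, the vectors $c$ such that $(\sigma-1)\beta(c)$ lies
in the span of $(\sigma-1)\beta_1,\dots,(\sigma-1)\beta_{i-1}$ form a subspace
of $\Q^\Omega$ of codimension at least $r+1$. On such a subspace, some $r+1$
coordinates are determined by the others. Hence it contains at most a
proportion $q^{-r-1}<1/n$ of $\mathcal B$. There are at most $n$ of these
subspaces, so some $c\in\mathcal B$ avoids all of them, and we put
$\beta_i=\beta(c)$.

Each $\beta_i$ is a product of at most $(q-1)\#\Omega\le2r\lambda n^{1/r}$
conjugates of $\alpha$, which gives (1). For (2), suppose that $\sigma(P)^e$
and $\sigma'(P)^e$ lie in the same proper coset. Some monomial $x^u$ with
$0\ne u\in\Z^r$ is constant on this coset, so that
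$\sum_iu_i(\sigma^{-1}\sigma'-1)\beta_i=0$ in $V$. By \eqref{eq:independent},
$\sigma^{-1}\sigma'$ is exceptional. Now (2) follows from Lemma
\ref{lem:exceptional}.
\end{proof}

\subsection{Interpolation}

We use two results from the literature. The first one counts small points on a
hypersurface.

\begin{theorem}[{Amoroso--Viada \cite[Theorem 1.2]{AmVi09}}]\label{thm:AV}
Let $r\ge2$ and $\delta\ge1$, and put
\[
 \theta=\delta\bigl(200r^5\log(r^2\delta)\bigr)^{r^3}.
\]
Let $f\in\Qbar[x_1,\dots,x_r]$ be non-zero of degree at most $\delta$. Then the
zeros $x\in\Gm^r(\Qbar)$ of $f$ with $h(x_1)+\dots+h(x_r)\le\theta^{-1}$ are
contained in a union of at most $\theta^r$ proper cosets.
\end{theorem}

This is a weakened form of the case of codimension one of the cited theorem.
There the exponent is $r(r-1)^2$ in place of $r^3$, the height is that of
$(1:x_1:\dots:x_r)$, which is at most $\sum_ih(x_i)$, and the bound holds for
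the sum of the degrees of the cosets.

\begin{theorem}[Horn \cite{Hor55}, Rado \cite{Rad62}]\label{thm:RH}
Let $s\ge1$ be an integer. A finite family of vectors is a union of $s$
linearly independent subfamilies if every subfamily $U$ satisfies
$\#U\le s\dim\langle U\rangle$.
\end{theorem}

The next proposition converts an upper bound for the number of points on a
hypersurface into a non-zero determinant. Partition theorems of this kind are
used in a similar way by Nagel--Trok \cite{NaTr20} to bound the regularity of
sets of points.

\begin{proposition}\label{prop:interpolation}
Let $\cX\subset\Qbar^r$ be a non-empty finite set and $\delta\ge1$ an integer.
Assume that every non-zero polynomial of degree at most $\delta$ vanishes at
fewer than $\#\cX/2$ points of $\cX$. Put
\[
 R=\binom{\delta+r}{r},\qquad t=\lfloor\#\cX/R\rfloor+1 .
\]
Then there exist an integer $m\ge\#\cX/2$, points $y_1,\dots,y_m\in\cX$ and
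monomials $f_1,\dots,f_m$ of degree at most $2t\delta$ such that
$\det(f_a(y_b))\ne0$.
\end{proposition}

\begin{proof}
For $x\in\cX$, let $\ev_x$ be the evaluation form on the $R$-dimensional space
of polynomials of degree at most $\delta$. For $U\subset\cX$, let $\rk U$ be
the rank of $(\ev_x)_{x\in U}$. Choose $U_0\subset\cX$ maximizing
$\#U_0-t\rk U_0$. Comparison with the empty set gives
$t\rk U_0\le\#\cX<tR$. Hence a non-zero polynomial of degree at most $\delta$
vanishes on $U_0$, and $\cY=\cX\smallsetminus U_0$ has more than $\#\cX/2$
elements. For $U\subset\cY$, comparison with $U_0\cup U$ gives
\begin{equation}\label{eq:sparse}
 \#U\le t\bigl(\rk(U_0\cup U)-\rk U_0\bigr)\le t\rk U .
\end{equation}

Fix $y\in\cY$, and let $U\subset\cY\smallsetminus\{y\}$ be non-empty. Since
$\delta\ge1$, we have $s:=\rk(U\cup\{y\})\ge2$. The forms $\ev_x$ with $x\in U$
have rank $s-1$ modulo $\ev_y$, and $\#U\le ts\le2t(s-1)$ by \eqref{eq:sparse}.
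By Theorem \ref{thm:RH}, $\cY\smallsetminus\{y\}$ is a union of $2t$ subsets,
each of which gives forms that are linearly independent modulo $\ev_y$. For
each of these subsets, $\ev_y$ is not in the span of the corresponding forms,
so some polynomial of degree at most $\delta$ vanishes on the subset but not at
$y$. The product of these $2t$ polynomials vanishes on
$\cY\smallsetminus\{y\}$ but not at $y$.

Thus the monomials of degree at most $2t\delta$ span the space of functions on
$\cY$. It remains to extract a basis, with $m=\#\cY$.
\end{proof}

\section{Height bounds over abelian extensions}

In this section we prove the following uniform statement over number fields,
and deduce Theorem \ref{thm:main} from it.

\begin{theorem}\label{thm:uniform}
There exists $c=c(p,d,\rho)>0$ with the following property. Let $F$ be a number
field satisfying {\rm (C)}, and let $\alpha\in(F^{\ab})^\times$ be of infinite
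order. Put $n=\max\{16,[F(\alpha):F]\}$. Then,
\[
 h(\alpha)\ge c\,n^{-\varepsilon(n)}.
\]
\end{theorem}

\subsection{The case of bounded degree}

This case is a variant of the result of Bombieri--Zannier \cite{BoZa01}. We
include the standard argument.

\begin{lemma}\label{lem:bounded}
For every integer $n_0\ge1$, there exists $c_0=c_0(p,d,\rho,n_0)>0$ such that
$h(\alpha)\ge c_0$ whenever $F$ satisfies {\rm (C)}, $\alpha\in\Qbar^\times$
has infinite order and $[F(\alpha):F]\le n_0$.
\end{lemma}

\begin{proof}
The good places of $F(\alpha)$ have local degree at most $d'=dn_0$. If $w$ is
good and $|\alpha|_w\ne1$, then $\bigl|\log|\alpha|_w\bigr|\ge(\log p)/d'$.
Recall that $\sum_wn_w\bigl|\log|\alpha|_w\bigr|=2h(\alpha)$. If these places
have weight at least $\rho/2$, we obtain $h(\alpha)\ge\rho(\log p)/(4d')$.

Otherwise the good places at which $\alpha$ is a unit have weight at least
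$\rho/2$. Let $s$ be the least integer with $\rho s\log p\ge4\log2$, and put
$e=(p^{d's})!$. At each of these places, the ring of integers modulo $p^s$ has
at most $p^{d's}$ elements, so $|\alpha^e-1|_w\le p^{-s}$. The product formula
for $\alpha^e-1\ne0$ gives
\[
 0\le\log2+e\,h(\alpha)-\tfrac12\rho s\log p .
\]
Hence $h(\alpha)\ge(\log2)/e$.
\end{proof}

\subsection{The case of large degree}

\begin{proposition}\label{prop:large}
There exists $n_0=n_0(p,d,\rho)\ge16$ with the following property. Let $F$
satisfy {\rm (C)}, and let $F(\alpha)/F$ be an abelian extension of degree
$n\ge n_0$. If the conjugates of $\alpha$ over $F$ generate a torsion-free
group, then $h(\alpha)>n^{-\varepsilon(n)}$.
\end{proposition}

\begin{proof}
Put $M=F(\alpha)$ and $G=\Gal(M/F)$. Throughout the proof, $n$ is assumed to be
large in terms of $p$, $d$ and $\rho$ only. The argument has four steps.

\medskip\noindent
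{\bf Step 1.} We fix the parameters. Put $L_2=\log\log n$,
$L_3=\log\log\log n$ and
\[
 r=\Bigl\lfloor\frac{L_2}{3L_3}\Bigr\rfloor,\qquad T=r^2,\qquad
 k=\Bigl\lceil\frac{\log n}{r\log p}\Bigr\rceil,\qquad
 \delta=\lfloor n^{1/(r+1)}\rfloor,\qquad E=\exp(L_2^6).
\]
Note that $r\le L_2$ and that $r$ tends to infinity with $n$. Let $\lambda$ and
$b$ be as in Proposition \ref{prop:generic}, and let $\theta$ be as in Theorem
\ref{thm:AV}. The logarithm of each of the numbers
\[
 b,\qquad(\theta/\delta)^r,\qquad4k\cdot r!,\qquad2p^2r^2\lambda
\]
is $O(L_2^5)$. Hence all four numbers are at most $E$. Since
$L_2^7=o(\log n)$, we also have
\begin{equation}\label{eq:E}
 2E^3<n^{1/(r+1)}.
\end{equation}
Moreover, $T^r=\exp(2r\log r)\le(\log n)^{2/3}$, so that
\begin{equation}\label{eq:Tk}
 4dT^r\le k .
\end{equation}
Finally, $6/r\le\varepsilon(n)$. It is therefore enough to derive a
contradiction from the assumption
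\begin{equation}\label{eq:assumption}
 h(\alpha)\le n^{-6/r}.
\end{equation}

\medskip\noindent
{\bf Step 2.} We construct a set of small points. Take
$P=(\beta_1,\dots,\beta_r)$ as in Proposition \ref{prop:generic}, and put
\[
 X=\{\sigma(P)\mid\sigma\in G\},\qquad N=\#X,\qquad
 X_j=\{x^{p^j}\mid x\in X\},\qquad \cX=\bigcup_{j=k}^{2k-1}X_j .
\]
Proposition \ref{prop:generic} (2), applied to single points, gives
$n/E\le N\le n$. The coordinates of the points of $X$ lie in a torsion-free
group, so $\#X_j=N$. Since $N>1$, some $\beta_i$ differs from $1$, and hence
has positive height. The $i$-th coordinate of every point of $X_j$ has height
$p^jh(\beta_i)$. Thus the sets $X_j$ are pairwise disjoint, and $\#\cX=kN$.

Let $H$ be the maximum of $h(x_1)+\dots+h(x_r)$ on $\cX$. We have
$p^k\le p\,n^{1/r}$. By Proposition \ref{prop:generic} (1) and
\eqref{eq:assumption},
\begin{equation}\label{eq:H}
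 H\le p^{2k}\cdot2r^2\lambda\,n^{1/r}h(\alpha)
 \le2p^2r^2\lambda\,n^{-3/r}\le E\,n^{-3/r}.
\end{equation}

\medskip\noindent
{\bf Step 3.} We find a non-zero determinant. Since $\theta\le E\,n^{1/r}$, the
inequalities \eqref{eq:E} and \eqref{eq:H} give $H\le\theta^{-1}$. Let $f$ be a
non-zero polynomial of degree at most $\delta$. By Theorem \ref{thm:AV} and
Proposition \ref{prop:generic} (2), the number of zeros of $f$ in $X_j$, for
$k\le j<2k$, is at most
\[
 b\,\theta^r\le E^2n^{1-1/(r+1)}<\frac{n}{2E}\le\frac N2 .
\]
Hence Proposition \ref{prop:interpolation} applies to $\cX$. In its notation,
\[
 R\ge\frac{(\delta+1)^r}{r!}\ge\frac{n^{1-1/(r+1)}}{r!},\qquad
 t\le2k\cdot r!\,n^{1/r}.
\]
Put $D=2t\delta$. Then $D\le E\,n^{2/r}$, and \eqref{eq:E} and \eqref{eq:H}
give
\begin{equation}\label{eq:DH}
 DH\le1 .
\end{equation}
We obtain points $y_1,\dots,y_m\in\cX$ and monomials $f_1,\dots,f_m$ of degree
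at most $D$ such that
\[
 \Delta:=\det\bigl(f_a(y_s)\bigr)_{a,s}\in M^\times,\qquad kN/2\le m\le kN .
\]

\medskip\noindent
{\bf Step 4.} We apply the product formula to $\Delta$. For a place $w$ of $M$,
put
\[
 \Pi_w=\prod_{s=1}^m\prod_{i=1}^r\max\{1,|y_{s,i}|_w\}^D .
\]
Then $\sum_wn_w\log\Pi_w\le mDH\le m$ by \eqref{eq:DH}. We have
$|\Delta|_w\le\Pi_w$ if $w$ is finite, and $|\Delta|_w\le m^{m/2}\Pi_w$ if $w$
is archimedean, by Hadamard's inequality.

Now let $w$ be a good place, lying above the place $v$ of $F$, and embed $M$
into $\Qbar_p$ by means of $w$. As $X$ is a $G$-orbit, it is stable under
$\Gal(\Qbar_p/F_v)$, a subgroup of index at most $d$ in $\Gal(\Qbar_p/\Q_p)$.
Hence $X$ is contained in a $\Gal(\Qbar_p/\Q_p)$-stable set $Z$ with
$\#Z\le dN$. By \eqref{eq:Tk}, we have $T^r\#Z\le kN/4\le m/2$. Theorem
\ref{thm:local} therefore yields
\[
 |\Delta|_w\le p^{-kTm/2}\,\Pi_w .
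\]
The good places have weight at least $\rho$. Summing over all places, we get
\[
 0=\sum_wn_w\log|\Delta|_w\le\frac m2\log m+m-\frac{\rho kTm}{2}\log p .
\]
Since $kT\log p\ge r\log n$ and $m\le kn$, it follows that
\[
 \rho\,r\log n\le\log(kn)+2 .
\]
This is impossible for large $n$, because $k\le n$ and $r$ tends to infinity.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Apply Proposition \ref{prop:torsionfree} to $M=F(\alpha)$, and let $\beta$ be
the resulting element. The extension $F(\beta)/F$ is abelian of degree
$n'\le n$. Let $n_0$ be as in Proposition \ref{prop:large}. If $n'<n_0$, then
$h(\beta)\ge c_0$ by Lemma \ref{lem:bounded}. If $n'\ge n_0$, then
$h(\beta)>n'^{\,-\varepsilon(n')}\ge n^{-\varepsilon(n)}$. Since
$h(\alpha)\ge h(\beta)/C$, the theorem holds with $c=\min\{1,c_0\}/C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
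Each conjugate of $\alpha$ over $K$ is a polynomial in $\alpha$ with
coefficients in $K$. Let $F\subset K$ be a number field containing these
coefficients and those of the minimal polynomial of $\alpha$ over $K$. Then
$F(\alpha)/F$ is Galois, with the same group as $K(\alpha)/K$. The field $F$
satisfies (C) with $\rho=1$, so Theorem \ref{thm:uniform} applies.
\end{proof}

\begin{remark}
The argument does not give a bound independent of $n$. The degree $D$ must be
at least about $n^{1/r}$ for the determinant to be non-zero, and $kT$ must be
at least of order $\log n$ to outweigh the archimedean factor $m^{m/2}$. Both
the degree and the factor $p^{2k}$ multiply the height. The condition
\eqref{eq:Tk} limits the sizes of $r$ and $T$, and this is the source of the
function $\varepsilon(n)$.
\end{remark}

\section{Applications and a non-abelian example}

\subsection{Composita of class fields and towers}

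\begin{proof}[Proof of Corollary \ref{cor:classfields}]
The field $\Q_2$ has only finitely many extensions of degree at most $g$ in
$\Qbar_2$. Every completion of $\Q^{(g)}$ above $2$ embeds into their
compositum, so $\Q^{(g)}$ has bounded local degree at $2$. As
$L_g\subset(\Q^{(g)})^{\ab}$, the result follows from Theorem \ref{thm:main}.
\end{proof}

The degree in Theorem \ref{thm:uniform} can be replaced by a quantity which
involves only decomposition groups.

\begin{corollary}
Let $M/F$ be an abelian extension of number fields. Let $W$ be a set of places
$v\mid p$ of $F$ with $[F_v:\Q_p]\le d$, of weight at least $\rho$, and let
$G_W\subset\Gal(M/F)$ be the subgroup generated by their decomposition groups.
Put $n=\max\{16,\#G_W\}$. Then every $\alpha\in M^\times$ of infinite order
satisfies
\[
 h(\alpha)\ge c(p,d,\rho)\,n^{-\varepsilon(n)}.
\]
\end{corollary}

\begin{proof}
The places in $W$ split completely in the fixed field $F'$ of $G_W$. Hence $F'$
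satisfies (C), and we apply Theorem \ref{thm:uniform} over $F'$.
\end{proof}

We next consider asymptotically positive fields (see \cite{Kal25}), whose local
degrees need not be bounded at any prime.

\begin{corollary}
Let $K$ be the union of a tower $F_1\subset F_2\subset\cdots$ of number fields.
Assume that there are a prime power $q$ and a real number $\psi>0$ such that
$F_i$ has at least $\psi[F_i:\Q]$ prime ideals of norm $q$ for all large $i$.
Then the conclusion of Theorem \ref{thm:main} holds for $K$, with a constant
depending only on $q$ and $\psi$.
\end{corollary}

\begin{proof}
Let $p$ be the prime dividing $q$, and put $d=\lceil2/\psi\rceil$. At most
$[F_i:\Q]/d$ places of $F_i$ above $p$ have local degree greater than $d$. For
large $i$, at least $\psi[F_i:\Q]/2$ places above $p$ therefore have local
degree at most $d$, and $F_i$ satisfies (C) with $\rho=\psi/2$. In the proof of
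Theorem \ref{thm:main}, we may take $F=F_i$ with $i$ large.
\end{proof}

\subsection{Metabelian extensions}

We finish by showing that Theorem \ref{thm:main} does not extend to generators
of arbitrary Galois extensions of $K$.

\begin{example}\label{ex:metabelian}
Let $K=\Q^{\mathrm{t}p}$, let $q=p^f\ge3$, and let $\zeta$ be a root of unity
of order $q^2-1$. Put
\[
 \alpha=\zeta\,p^{1/(q-1)}.
\]
The decomposition field of $p$ in $\Q(\zeta)$ is contained in $K$, so
$[K(\zeta):K]\le2f$. On the other hand, $\zeta^{q-1}$ has order $q+1$, and $p$
has order $2f$ modulo $q+1$. Since $K$ embeds into $\Q_p$, we get
$[K(\zeta^{q-1}):K]\ge2f$, and hence $K(\zeta^{q-1})=K(\zeta)$. From
$\alpha^{q-1}=p\,\zeta^{q-1}$ we conclude that
\[
 K(\alpha)=K\bigl(\zeta,p^{1/(q-1)}\bigr).
\]
This field contains the $(q-1)$-th roots of unity, so it is a metabelian Galois
extension of $K$. Its degree is $n=2f(q-1)$, because $x^{q-1}-p$ is an
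Eisenstein polynomial over $\Q_p(\zeta)$. We have
\[
 h(\alpha)=\frac{\log p}{q-1}=\frac{2\log q}{n}\le\frac{2\log n}{n}.
\]
Letting $f$ tend to infinity, we see that no bound of the form
$h(\alpha)\ge c\,n^{-\kappa}$ with $\kappa<1$ holds for these extensions.
\end{example}

\end{document}
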